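# Square-root law for the complexity and the size of the largest cluster in the Ising perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solutions of an Ising perceptron with $N$ weights and $\alpha N$ random patterns split into clusters connected by single spin flips. We study the complexity $\Sigma(s)$, the exponent of the number of clusters with at least $e^{Ns}$ elements. For every $\alpha$ below the capacity $\alpha_{\rm s}=0.833\ldots$, we prove that $\Sigma(s)$ equals the entropy of the solutions of margin $2\sqrt s$, up to an error $o(\sqrt s)$ as $s\to0$. The complexity therefore has a square-root cusp at the origin. For small $\alpha$, we prove that the largest cluster holds a fraction $\exp[-\Theta(\alpha^2/\log(1/\alpha))N]$ of all solutions, and that the generating function of the cluster sizes has its transition at $x_{\rm c}=1+\Theta(\alpha^2/\log(1/\alpha))$. These results replace the linear complexity and the transition at $x=1$ that Obuchi and Kabashima obtained by the replica method. No replica ansatz is assumed.

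## 1. Introduction

When the solutions of a disordered system split into clusters $\Gamma$, the distribution of their sizes is encoded in the generating function

$$g(x)=\frac1N\log\sum_\Gamma|\Gamma|^x. \tag{1}$$

Its value at $x=1$ is the total entropy $s_{\rm tot}$. Its Legendre transform gives the concave envelope of the complexity $\Sigma(s)$ [1].

Obuchi and Kabashima [2] evaluated (1) for the Ising perceptron with a one-step replica symmetry breaking (1RSB) ansatz. Below the capacity they obtained

$$g(x)=\max\{1,x\}\,s_{\rm tot},\qquad \Sigma(s)=s_{\rm tot}-s\quad(0\le s\le s_{\rm tot}). \tag{2}$$

They argued that this line is only the envelope of a non-concave complexity, which their formalism could not reach. They also concluded that one large cluster and the isolated solutions dominate the weight space equally.

Much has since been learned about typical solutions. The Krauth–Mézard capacity [3] has been established [4–6]. The isolation of typical solutions, predicted in [7], was proved for the symmetric perceptron in [8, 9] and recently for the present model by Gong and Li [10]. They also show that the solutions with exponentially many close neighbours form an exponentially small fraction, which already contradicts equal domination.

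Less is known about the large clusters. Replica calculations predict rare dense regions [11] that surround solutions of positive margin [12]. Abbe, Li and Sly [13] proved, for binary patterns, that most solutions of positive margin lie in clusters of linear diameter, and that a cluster of almost maximal diameter exists for small $\alpha$. For the symmetric perceptron, Barbier, El Alaoui, Krzakala and Zdeborová [14] obtained partly non-concave complexity curves from the local entropy around high-margin solutions. Their analysis rests on replicas or on a concentration hypothesis, and it does not impose connectivity. To our knowledge, no matching bounds have been proved for the number of clusters of a given positive entropy, or for the fraction of solutions in the largest cluster.

We give such bounds here. The main result is

$$\Sigma(s)=\frac1N\log\#\{\text{solutions of margin }2\sqrt s\}+o(\sqrt s)\qquad(s\to0), \tag{3}$$

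valid for every $\alpha<\alpha_{\rm s}$. The factor $2$ is exact and independent of $\alpha$. Thus the link between margins and large clusters suggested in [12] holds in both directions: for small $s$, no other mechanism produces more clusters. We also show that, for small $\alpha$, the entropy of the largest cluster falls short of $s_{\rm tot}$ by an amount of exact order $\alpha^2/\log(1/\alpha)$.

Section 2 defines the model. Section 3 develops the tools, including an inequality at finite replica number. Section 4 states and proves the results, and section 5 summarizes them. The constructions of paths of solutions are given in two appendices.

## 2. Model definition

Let $M=\lfloor\alpha N\rfloor$. After the labels are absorbed into the inputs, the patterns $\xi_1,\dots,\xi_M$ are independent standard Gaussian vectors in $\mathbb R^N$. The stabilities of a weight $\sigma\in\{\pm1\}^N$ are

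$$\Delta_\mu(\sigma)=\xi_\mu\cdot\sigma/\sqrt N .$$

A weight has *margin* $\kappa$ if all its stabilities are at least $\kappa$, and $Z_\kappa$ is the number of such weights. A *solution* is a weight of margin $0$. We put $Z=Z_0$ and $s_{\rm tot}=N^{-1}\log Z$.

As in [2], a *cluster* $\Gamma$ is a connected component of the solution set under single flips. Its entropy is $N^{-1}\log|\Gamma|$, and $s_{\max}$ is the largest cluster entropy. We define

$$\Sigma(s)=\frac1N\log\#\{\Gamma:|\Gamma|\ge e^{Ns}\},\qquad W(s)=\sum_{\Gamma:\,|\Gamma|\ge e^{Ns}}|\Gamma| .$$

We write $\sigma^U$ for $\sigma$ with the coordinates in $U$ flipped. Distances between weights are Hamming distances. $H$ is the binary entropy in nats, so a ball of radius $\delta N\le N/2$ has at most $e^{NH(\delta)}$ points. $\Phi$ is the standard Gaussian distribution function, and $\bar\Phi=1-\Phi$.

The limit $N\to\infty$ is always taken first. The symbol $o(1)$ and the abbreviation w.h.p. (with probability tending to one) refer to this limit. The symbols $o_s$ and $o_\kappa$ refer to the subsequent limits $s\to0$ and $\kappa\to0$.

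We use one result from the literature on the model: solutions exist w.h.p. for every $\alpha<\alpha_{\rm s}=0.833\ldots$ [4–6]. Fix such an $\alpha$, and add patterns up to the ratio $(\alpha+\alpha_{\rm s})/2$. A given solution survives each new pattern with probability $1/2$, yet some solution survives w.h.p. Hence

$$Z\ge e^{3\eta N}\ \text{ w.h.p.},\qquad \eta=\tfrac1{10}\min\{\alpha_{\rm s}-\alpha,\tfrac12\}. \tag{4}$$

Unless stated otherwise, positive constants $c,C,\lambda$ depend only on $\eta$. In particular they are absolute for $\alpha\le0.3$. The values of $c$ and $C$ may change from line to line.

## 3. Formalism

### 3.1. Addition of one pattern

Let $Y_1,\dots,Y_K$ be jointly Gaussian standard variables with pairwise correlations at most $\rho\in[0,1)$. Slepian's inequality [15] compares them with $\sqrt\rho\,z_0+\sqrt{1-\rho}\,z_j$, where the $z_j$ are independent standard Gaussians. For $a,b\ge0$ it gives

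$$\mathbb P\Big(\max_jY_j<\sqrt{1-\rho}\,a-\sqrt\rho\,b\Big)\le e^{-K\bar\Phi(a)}+e^{-b^2/2}. \tag{5}$$

We regularize the logarithm as $\ell(z)=\log(z+e^{\eta N})$. Part (a) of the next lemma is a version of an estimate of Talagrand [16]; see also [17, 18]. Part (b) uses a formula for the density of a Gaussian maximum that appears in [19].

**Lemma 1.** *Fix $A\subset\{\pm1\}^N$. For one random pattern with stability $\Delta$, let $A_t=\{\sigma\in A:\Delta(\sigma)\ge t\}$. Put $w=|A|/(|A|+e^{\eta N})$. For large $N$:*

*(a) $\mathbb E\exp\{\lambda[\ell(|A|)-\ell(|A_t|)]\}\le C$ for $t\le2$.*

*(b) $cw(t'-t)\le\mathbb E[\ell(|A_t|)-\ell(|A_{t'}|)]\le C(t'-t)$ for $0\le t\le t'\le1$.*

*Proof.* Assume that $A$ is nonempty and put $a_t=|A_t|/|A|$. If $\sigma^1,\dots,\sigma^J$ are independent uniform samples from $A$, then

$$\mathbb E(1-a_t)^J=\mathbb P\Big(\max_j\Delta(\sigma^j)<t\Big). \tag{6}$$

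(a) It suffices to bound $D=\ell(|A|)-\ell(|A_2|)$. If $|A|\le e^{\eta N}$, then $D\le\log2$. Otherwise choose $d<1/2$ with $H(d)=\eta/2$. Except with probability $J^2e^{-\eta N/2}$, all pairs of samples are at distance more than $dN$.

Apply (5) with $\rho=1-2d$, $a=\sqrt{\log J}$ and $b=\sqrt{d\log J}$. For $2\le J\le e^{\eta N/8}$ we obtain

$$\mathbb P(a_2\le1/J)\le4\,\mathbb E(1-a_2)^J\le CJ^{-c}.$$

Since $D\le\min\{\log(1/a_2),N\}$, it follows that $\mathbb P(D\ge y)\le Ce^{-cy}$ for all $y\ge0$, with a smaller $c$. This proves (a).

(b) Fix the samples and delete repetitions. The maximum in (6) has density $\Phi'(y)G(y)$, where

$$G(y)=\sum_j\mathbb P\big(\Delta(\sigma^k)\le y\text{ for all }k\ne j\ \big|\ \Delta(\sigma^j)=y\big).$$

Under this conditioning, $\Delta(\sigma^k)$ is $r_{jk}y$ plus a residual whose law does not depend on $y$, and $r_{jk}\le1$. Hence $G$ is nondecreasing. If $F$ is the distribution function of the maximum, then

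$$F(t')-F(t)\le\Phi'(0)G(1)(t'-t)\le\frac{\Phi'(0)F(2)}{\Phi(2)-\Phi(1)}(t'-t)\le3F(2)(t'-t).$$

Now use the expansion

$$\ell(|A|)-\ell(|A_t|)=\sum_{J\ge1}\frac{w^J}{J}(1-a_t)^J .$$

With (6), it bounds the expectation in (b) by $3(t'-t)\,\mathbb ED\le C(t'-t)$. The term $J=1$ alone gives the lower bound $w[\Phi(t')-\Phi(t)]$. ∎

### 3.2. Entropy at a given margin

For $t\in[0,1]^M$, let $Z_t$ count the weights with $\Delta_\mu\ge t_\mu$ for all $\mu$. Put $f(t)=N^{-1}\mathbb E\,\ell(Z_t)$, and write $f(\kappa)$ when all $t_\mu=\kappa$. The dependence of $f$ on $N$ is suppressed.

**Lemma 2.** *There are $C_1,\kappa_0>0$, depending only on $\eta$, such that for large $N$:*

*(a) $\mathbb E\exp\{n[\ell(Z_t)-Nf(t)]\}\le e^{Cn^2N}$ for $|n|\le c$.*

*(b) $f(t)\ge\log2-C\alpha$, and $|f(t)-f(t')|\le C_1N^{-1}\sum_\mu|t_\mu-t'_\mu|$.*

*(c) For $0\le\kappa\le\kappa'\le\kappa_0$, we have $f(\kappa)\ge2\eta$, $\ N^{-1}\log Z_\kappa-f(\kappa)\to0$ in probability, and*

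$$c\alpha(\kappa'-\kappa)\le f(\kappa)-f(\kappa')\le C_1\alpha(\kappa'-\kappa). \tag{7}$$

*(d) Let $\kappa\le\kappa_0$ and $0<\theta<\alpha/2$. W.h.p., at most $\exp\{N[f(\kappa)+C\theta\log(1/\theta)]\}$ weights violate $\theta N$ or fewer of the inequalities $\Delta_\mu\ge\kappa$.*

*Proof.* (a) Reveal the patterns in order. Let $D_\mu\ge0$ be the increase of $\ell(Z_t)$ when pattern $\mu$ is deleted. The $\mu$th martingale difference $d_\mu$ of $\ell(Z_t)$ is also that of $-D_\mu$. Lemma 1(a) and Jensen's inequality bound the conditional expectation of $e^{\lambda|d_\mu|}$ by a constant. Since $d_\mu$ is centred, that of $e^{nd_\mu}$ is at most $e^{Cn^2}$ for $|n|\le\lambda/2$. Multiply these bounds over $\mu$.

(b) Add the patterns, or change the thresholds, one at a time, and apply Lemma 1.

(c) By (4) and (b), $f(\kappa)\ge2\eta$ for small $\kappa$. By (a), $\ell(Z_\kappa)/N$ concentrates around $f(\kappa)$, so the regularization is negligible w.h.p. For the lower bound in (7), change the thresholds one at a time. The set $A$ in Lemma 1(b) then has at least $Z_{\kappa'}$ elements, so $w\ge1/2$ w.h.p.

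(d) Let $Z^{(I)}$ be $Z_\kappa$ with a set $I$ of $\lfloor\theta N\rfloor$ patterns deleted. Restoring them one at a time gives

$$\mathbb E\exp\{\lambda[\ell(Z^{(I)})-\ell(Z_\kappa)]\}\le C^{|I|}.$$

There are at most $(e/\theta)^{\theta N}$ sets $I$. By Markov's inequality and a union bound, w.h.p. $\ell(Z^{(I)})\le\ell(Z_\kappa)+C\theta\log(1/\theta)N$ for all of them. The number to be bounded is at most $\sum_IZ^{(I)}$. ∎

Put $B=3C_1+1$. We call a weight *$\kappa$-regular* if it has margin $\kappa$ and

$$\frac1N\sum_\mu\Delta_\mu(\sigma)^{-2}\le\frac{B\alpha}{\kappa}. \tag{8}$$

This condition prevents the stabilities from piling up just above $\kappa$. It costs no entropy.

**Lemma 3.** *For $0<\kappa\le\kappa_0$, after decreasing $\kappa_0$ if necessary, there are w.h.p. at least $\exp\{N[f(\kappa)-o(1)]\}$ $\kappa$-regular solutions.*

*Proof.* Fix $r\in(0,1)$. Let $h(y)=\kappa^2/y^2$ for $\kappa\le y<1$, and $h(y)=0$ for $y\ge1$. Independently of the patterns, draw independent thresholds $t_\mu\in[\kappa,1]$ with $\mathbb P(t_\mu\le y)=e^{-rh(y)}$ for $y\ge\kappa$. Then $\mathbb E(t_\mu-\kappa)\le r\kappa$.

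By Lemma 2(a, b), w.h.p. $\ell(Z_t)\ge N[f(\kappa)-2C_1\alpha r\kappa]$. The right side exceeds $3\eta N/2$ if $\kappa_0$ is small. Averaging $Z_t$ over the thresholds only, we obtain w.h.p.

$$\sum_{\sigma\text{ of margin }\kappa}e^{-r\sum_\mu h(\Delta_\mu(\sigma))}\ge\tfrac14\,e^{N[f(\kappa)-2C_1\alpha r\kappa]}.$$

The terms with $\sum_\mu h>3C_1\alpha\kappa N$ contribute at most $Z_\kappa e^{-3C_1\alpha r\kappa N}$, which is negligible. Each remaining term is at most one and comes from a weight satisfying (8). Since $r$ is arbitrary, the claim follows. ∎

### 3.3. A finite replica number bound for groups of solutions

The next lemma bounds the number of solutions that have other solutions at prescribed positions. Its two-point case plays the role of the key estimate of Gong and Li [10], who use Poissonization and the FKG inequality. We use moments of order $0<n<1$ instead. Counting many-point configurations is familiar from work on the overlap gap property [20].

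**Lemma 4.** *Let $\mathcal U$ be a family of tuples $(U_1,\dots,U_K)$ of coordinate sets. Suppose that, for every $\sigma$ and every tuple, a single pattern satisfies*

$$\mathbb P\Big(\Delta(\sigma)\ge0,\ \min_j\Delta(\sigma^{U_j})<0\Big)\ge p .$$

*Let $X$ count the pairs of a weight $\sigma$ and a tuple for which $\sigma,\sigma^{U_1},\dots,\sigma^{U_K}$ are all solutions. Then*

$$\mathbb EX^n\le(1-np)^M|\mathcal U|^n\,\mathbb EZ^n\qquad(0<n\le1), \tag{9}$$

*and w.h.p. $X\le|\mathcal U|\exp\{N[f(0)-\alpha p+o(1)]\}$.*

*Proof.* Let $X_m$ count the pairs for which all $K+1$ weights satisfy patterns $1,\dots,m$ and $\sigma$ satisfies the remaining patterns. Then $X_0=|\mathcal U|Z$ and $X_M=X$.

Condition on all patterns except the $m$th. Among the pairs that pass the other tests, let $a$ and $b$ be the fractions counted in $X_{m-1}$ and $X_m$. We have $0\le b\le a\le1$ and $\mathbb E(a-b)\ge p$. By concavity, $a^n-b^n\ge n(a-b)$. Therefore

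$$\mathbb Eb^n\le\mathbb Ea^n-np\le(1-np)\,\mathbb Ea^n,$$

and iteration gives (9).

By Lemma 2(a) and Markov's inequality, $X$ exceeds $|\mathcal U|e^{Nf(0)-pM+\varepsilon N}$ with probability at most $e^{Cn^2N-n\varepsilon N}$. For any fixed $\varepsilon>0$, this tends to zero if $n$ is small. ∎

For a single set of size $\lceil\delta N\rceil$, with $\delta<1/2$, we may take $p=\arccos(1-2\delta)/(2\pi)\ge\sqrt\delta/\pi$. Thus, w.h.p.,

$$\#\{\text{solutions with a solution at distance }\lceil\delta N\rceil\}\le e^{N[f(0)+H(\delta)-\alpha\sqrt\delta/\pi+o(1)]}. \tag{10}$$

By connectivity, (10) counts every solution whose cluster reaches farther than $\delta N$ from it.

## 4. Theoretical results

### 4.1. Complexity for $\alpha<\alpha_{\rm s}$

**Theorem 1.** *Let $0<\alpha<\alpha_{\rm s}$ and $0<\varepsilon<1$. There is $s_0>0$ such that, for each $s\in(0,s_0)$, w.h.p.*

$$\Big|\Sigma(s)-\frac1N\log Z_{2\sqrt s}\Big|\le\varepsilon\sqrt s. \tag{11}$$

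*The same bound holds for $N^{-1}\log W(s)$, and for the exponent of the number of clusters with entropy in $[s,(1+\varepsilon)s)$. In particular, for small $s$, w.h.p.*

$$c\alpha\sqrt s\le s_{\rm tot}-\Sigma(s)\le C\alpha\sqrt s .$$

The factor $2$ has a simple heuristic explanation. Flipping $\delta N$ spins offers the entropy $s\simeq\delta\log(1/\delta)$ and adds noise of variance $4\delta$ to each stability. A typical solution of margin $\kappa$ has of order $\kappa N$ stabilities comparable to $\kappa$, so the entropy lost to violations is roughly $\kappa e^{-\kappa^2/8\delta}$. Gain and loss balance at $\kappa^2\simeq4\delta\log(1/\delta)\simeq4s$.

We now give the proof. The main task is to show that, w.h.p.,

$$\frac1N\log W(s)=f(2\sqrt s)+o_s(\sqrt s). \tag{12}$$

#### Lower bound

The following statement is proved in Appendix A.

**Proposition A.** *Fix $\varepsilon\in(0,1)$. For sufficiently small $\kappa>0$, w.h.p. every $\kappa$-regular solution lies in a cluster of entropy at least $\kappa^2/[4(1+\varepsilon)]$.*

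Take $\kappa=2\sqrt{(1+\varepsilon)s}$. Proposition A, Lemma 3 and (7) give

$$N^{-1}\log W(s)\ge f(2\sqrt s)-C\varepsilon\sqrt s\quad\text{w.h.p.}$$

Since $\varepsilon$ is arbitrary, this is the lower bound in (12).

#### Upper bound

We show that, outside a negligible set, every cluster of entropy at least $s$ has a centre whose margin is almost $2\sqrt s$ on almost all patterns. Put

$$\Lambda=\log(1/s),\qquad\delta_1=s^{9/10},\qquad K_1=\lceil s^{-1/4}\rceil,\qquad d=Ds/\Lambda,$$

where the constant $D\ge1$ is fixed below.

*Step 1: removal of extended clusters.* Call a solution $\sigma$ *exceptional* if either

1. there is a solution at distance $\lceil\delta_1N\rceil$ from it, or
2. within distance $\delta_1N$ of it there are $K_1$ solutions at mutual distances at least $dN$.

By (10), the first kind has exponent at most $f(0)-\alpha s^{9/20}/(2\pi)$ for small $s$.

For the second kind, write the $K_1$ weights as $\sigma^{U_j}$ and put $u_j=|U_j|/N$. For one pattern,

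$$\Delta(\sigma^{U_j})=(1-2u_j)\Delta(\sigma)-Y_j,$$

where the $Y_j$ are centred Gaussians, independent of $\Delta(\sigma)$, with variances at most $4\delta_1$. If $d_{jk}N$ is the distance between two of the weights, then $|u_j-u_k|\le d_{jk}\le1/2$. Hence

$$\mathbb E(Y_j-Y_k)^2=4d_{jk}-4(u_j-u_k)^2\ge2d .$$

Sudakov's inequality [15] gives $\mathbb E\max_jY_j\ge c\sqrt{d\log K_1}$.

The event in Lemma 4 occurs whenever $0\le\Delta(\sigma)<\max_jY_j$. Its probability is therefore at least

$$\Phi'(1)\,\mathbb E\min\{(\max_jY_j)_+,1\}\ge c\sqrt{d\log K_1}-K_1e^{-1/(8\delta_1)}\ge c\sqrt{Ds}.$$

The number of tuples has exponent at most $K_1H(\delta_1)=o_s(\sqrt s)$. Choose $D$ so that $c\sqrt D\ge2C_1+2$. Lemma 4 and (7) then show that, w.h.p.,

$$\#\{\text{exceptional solutions}\}\le e^{N[f(2\sqrt s)-\alpha\sqrt s]}. \tag{13}$$

*Step 2: construction of a centre.* Let $\Gamma$ have entropy at least $s$ and contain a non-exceptional solution. Then $\Gamma$ lies within distance $\delta_1N$ of that solution. A maximal $dN$-separated subset of $\Gamma$ has fewer than $K_1$ points, and the balls of radius $dN$ around these points cover $\Gamma$. So for some $\sigma_0\in\Gamma$, the family

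$$\mathcal F=\{U:|U|\le dN,\ \sigma_0^U\in\Gamma\}$$

has at least $e^{Ns}/K_1$ members.

We pass to a spread subfamily, a device from the theory of sunflowers [21]. Fix a small $\gamma>0$ and put

$$r=\frac{\gamma(1-\gamma)}{e^2D},\qquad\delta=\frac{(1-\gamma)s}{\Lambda}.$$

Choose $V$ maximal under inclusion among the sets contained in at least $r^{|V|}|\mathcal F|$ members of $\mathcal F$. The empty set qualifies, and necessarily $|V|\le dN$. Define

$$\sigma_*=\sigma_0^V,\qquad\mathcal P=\{U\setminus V:V\subset U\in\mathcal F\}.$$

Then $\sigma_*^P\in\Gamma$ for every $P\in\mathcal P$. The family $\mathcal P$ has two further properties.

First, $|\mathcal P|\ge r^{dN}e^{Ns}/K_1$, which has exponent $s-o_s(s)$. Since $H(\delta)=(1-\gamma)s+o_s(s)$, only an exponentially small fraction of its members have size below $\delta N$.

Second, by maximality of $V$, any set $V'$ is contained in at most a fraction $r^{|V'|}$ of $\mathcal P$. Put $m=\lceil\gamma\delta N\rceil$. The fraction of members sharing at least $m$ coordinates with a given $P\in\mathcal P$ is at most

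$$\binom{|P|}{m}r^m\le\Big(\frac{e\,dNr}{m}\Big)^m\le e^{-m}.$$

Sample $K=\lceil s^{-1/2+\gamma}\rceil$ members independently and uniformly. As $K$ does not depend on $N$, we conclude that for large $N$ there exist $P_1,\dots,P_K\in\mathcal P$ with

$$\delta N\le|P_j|\le dN,\qquad|P_j\cap P_k|\le\gamma\delta N\quad(j\ne k). \tag{14}$$

We call $\sigma_*$ a centre of $\Gamma$. The whole cluster lies within distance $(2\delta_1+d)N\le3\delta_1N$ of it.

*Step 3: stabilities of the centres.* Let $v_j$ equal $\sigma_*$ on $P_j$ and zero elsewhere. Since $\sigma_*^{P_j}$ is a solution,

$$\Delta_\mu(\sigma_*)\ge\max_{j\le K}\frac{2\,\xi_\mu\cdot v_j}{\sqrt N}\qquad\text{for every }\mu. \tag{15}$$

The right side involves only the sparse vectors $v_j$. We can therefore control it by a union bound that does not run over $\sigma_*$.

Fix any $v_1,\dots,v_K\in\{0,\pm1\}^N$ whose supports satisfy (14). The Gaussians on the right of (15) have variances at least $4\delta$ and correlations at most $\gamma$. Apply (5) with $\rho=\gamma$, $a=\sqrt{(1-3\gamma)\Lambda}$ and $b=2\sqrt\Lambda$. Here $K\bar\Phi(a)\ge cs^{-\gamma/2}/\sqrt\Lambda$ and $e^{-b^2/2}=s^2$. For small $s$, the maximum in (15) is thus smaller than

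$$\kappa=2\beta\sqrt s,\qquad\beta=\sqrt{1-\gamma}\,\Big[\sqrt{(1-\gamma)(1-3\gamma)}-2\sqrt\gamma\Big],$$

with probability at most $s$.

Put $\theta=s^{1/2+\gamma/2}$. The patterns are independent, so this happens for $\theta N$ or more of them with probability at most $(es/\theta)^{\theta N}\le e^{-2\theta N}$. The number of tuples $(v_j)$ is at most

$$e^{KN[H(d)+d\log2]}\le e^{4Ds^{1/2+\gamma}N}\le e^{\theta N}.$$

Hence, w.h.p., every centre violates at most $\theta N$ of the inequalities $\Delta_\mu\ge\kappa$.

Lemma 2(d) now bounds the number of centres. Together with (13), it gives

$$W(s)\le e^{N[f(2\sqrt s)-\alpha\sqrt s]}+e^{N[f(2\beta\sqrt s)+C\theta\log(1/\theta)+H(3\delta_1)]}.$$

Both $\theta\log(1/\theta)$ and $H(3\delta_1)$ are $o_s(\sqrt s)$, and $\beta\to1$ as $\gamma\to0$. With (7), this completes the proof of (12).

#### From solutions to clusters

By (7) and (12), $W((1+\varepsilon)s)\le W(s)/2$ w.h.p. for small $s$. The number of clusters with entropy in $[s,(1+\varepsilon)s)$ is therefore at least $\frac12W(s)e^{-N(1+\varepsilon)s}$. The number with entropy at least $s$ is at most $W(s)$. Since $s=o_s(\sqrt s)$, both numbers have the exponent (12). Lemma 2(c) then yields all the assertions of Theorem 1. ∎

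#### The coefficient of the cusp

Theorem 1 reduces the coefficient of $\sqrt s$ to the ordinary entropy at positive margin. The replica symmetric expression for that entropy is [3]

$$s_{\rm RS}(\kappa)=\mathop{\rm Extr}_{q,\hat q}\Big\{-\frac{\hat q(1-q)}2+\int Dz\,\log2\cosh(\sqrt{\hat q}\,z)+\alpha\int Dz\,\log\bar\Phi\Big(\frac{\kappa+\sqrt q\,z}{\sqrt{1-q}}\Big)\Big\},$$

where $Dz$ is the standard Gaussian measure. It has been proved for small $\alpha$ [16, 18]. Whenever it holds for all small $\kappa\ge0$, with a saddle point smooth in $\kappa$, equation (11) becomes

$$\Sigma(s)=s_{\rm RS}(0)-2\alpha\rho_0\sqrt s+o_s(\sqrt s),\qquad\rho_0=\frac1{\sqrt{1-q}}\int Dz\,\frac{\Phi'}{\bar\Phi}\Big(z\sqrt{\frac q{1-q}}\Big).$$

Here $\rho_0\to\sqrt{2/\pi}$ as $\alpha\to0$. Only this explicit evaluation is conditional; Theorem 1 is not.

### 4.2. Generating function and a transition at $x_{\rm c}>1$

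Let $x_{\rm c}$ be the supremum of the $x$ for which $g(x)-s_{\rm tot}\to0$ in probability. Formula (2) asserts that $x_{\rm c}=1$ and $s_{\max}=s_{\rm tot}$. Both assertions fail at every $\alpha<\alpha_{\rm s}$. This qualitative failure can also be deduced from the estimates of [10]. We derive it here because the argument is needed in section 4.3.

**Corollary 2.** *For $0<\alpha<\alpha_{\rm s}$, we have $1<x_{\rm c}<\infty$, and $g(x)-s_{\rm tot}\to0$ in probability for $0\le x<x_{\rm c}$. W.h.p., both $s_{\max}$ and $s_{\rm tot}-s_{\max}$ exceed a positive constant depending on $\alpha$.*

*Proof.* Theorem 1 and the monotonicity of $W$ give $c_\alpha>0$ such that, for each $s\in(0,\log2]$, w.h.p.

$$W(s)\le Ze^{-c_\alpha\sqrt s\,N}. \tag{16}$$

For $0\le x\le1$ and any $h>0$,

$$s_{\rm tot}\ge g(x)\ge N^{-1}\log[Z-W(h)]-h,$$

so $g(x)-s_{\rm tot}\to0$. For $x\ge1$,

$$Z\le\sum_\Gamma|\Gamma|^x\le\sum_{0\le j\le(\log2)/h}W(jh)\,e^{N(x-1)(j+1)h}. \tag{17}$$

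Using (16) and letting $h\to0$, we obtain $x_{\rm c}\ge1+c_\alpha/\sqrt{\log2}$.

Fix a small $s>0$. By Theorem 1, $s_{\max}\ge s$ w.h.p. Since $g(x)\ge xs_{\max}$ and $s_{\rm tot}\le\log2$, the value $x_{\rm c}$ is finite. Finally, $e^{Ns_{\max}}\le W(s)$, so (16) bounds $s_{\rm tot}-s_{\max}$ from below. ∎

The transition is discontinuous in the following sense. By (16), clusters of any fixed entropy $0<s<c_\alpha^2/(x-1)^2$ contribute exponentially less than $Z$ to the sum in (1). The dominant entropy therefore cannot leave zero continuously as $x$ increases.

### 4.3. The largest cluster for small $\alpha$

Write $L=\log(1/\alpha)$.

**Theorem 3.** *There are absolute constants $c,C,\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$,*

$$c\,\frac{\alpha^2}{L}\le s_{\rm tot}-s_{\max}\le C\,\frac{\alpha^2}{L}\quad\text{w.h.p.},\qquad\quad c\,\frac{\alpha^2}{L}\le x_{\rm c}-1\le C\,\frac{\alpha^2}{L}.$$

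The lower bounds optimize the two-point estimate (10). The upper bounds require a single cluster that collects enough solutions, which is provided by the following statement, proved in Appendix B.

**Proposition B.** *There is an absolute constant $A_0$ with the following property. For small $\alpha$ and $\kappa=A_0\alpha/L$, w.h.p. all but at most $2^Ne^{-\sqrt\alpha N/2}$ of the $\kappa$-regular solutions belong to one cluster.*

*Proof of Theorem 3.* By Lemmas 2 and 3, there are w.h.p. at least $e^{N[f(\kappa)-o(1)]}\ge2^Ne^{-C\alpha N}$ regular solutions. For small $\alpha$, the exceptions in Proposition B are negligible in comparison. Thus (7) gives

$$s_{\max}\ge f(\kappa)-o(1)\ge s_{\rm tot}-C_1A_0\,\alpha^2/L-o(1).$$

The upper bound on $x_{\rm c}$ follows from $g(x)\ge xs_{\max}$ and $s_{\rm tot}\ge1/2$.

For the lower bounds, put $\delta_*=\alpha^2/(16\pi^2L^2)$ and $s_*=H(\delta_*)$. As $\alpha\to0$, we have $s_*\sim\alpha^2/(8\pi^2L)$. The function $\sqrt\delta\log(e/\delta)$ increases on $(0,\delta_*]$, and its value at $\delta_*$ is asymptotic to $\alpha/(2\pi)$. Hence, for small $\alpha$ and all $\delta\le\delta_*$,

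$$H(\delta)\le\delta\log(e/\delta)\le\tfrac23\,\alpha\sqrt\delta/\pi .$$

A cluster with more than $e^{NH(\delta)}$ elements reaches farther than $\delta N$ from each of its members. So (10) gives, for every fixed $s>0$, w.h.p.

$$W(s)\le Z\exp\{-N[\tfrac12\min\{s,s_*\}-o(1)]\}.$$

Taking $s=s_*$ yields $s_{\rm tot}-s_{\max}\ge s_*/2-o(1)$. Substitution in (17) yields $x_{\rm c}-1\ge s_*/(2\log2)$. ∎

The total entropy is $\log2-O(\alpha)$, while the gap in Theorem 3 is smaller than second order in $\alpha$. Thus the large cluster of [2] does exist for small $\alpha$, and its entropy is very close to the predicted value, although it holds an exponentially small share of the solutions.

## 5. Summary

We determined the leading behaviour of the complexity of the Ising perceptron near zero entropy at every $\alpha<\alpha_{\rm s}$. Clusters of entropy $s$ are as numerous as solutions of margin $2\sqrt s$, up to $o(\sqrt s)$ in the exponent. This confirms the non-concavity anticipated in [2] and identifies it as a square-root cusp. For small $\alpha$, we showed that both $s_{\rm tot}-s_{\max}$ and $x_{\rm c}-1$ are of exact order $\alpha^2/\log(1/\alpha)$.

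We have not determined $\Sigma(s)$ away from the origin or the sharp constants in Theorem 3. Nor have we proved that the large cluster is unique, or that $g(x)=\max\{s_{\rm tot},xs_{\max}\}$ asymptotically. The rate function for $\alpha>\alpha_{\rm s}$, also studied in [2], is not treated here.

## Appendix A. Growth of a cluster around a regular solution

Both appendices steer the stabilities with a barrier potential, in the spirit of [22, 23].

### A.1. Properties of the pattern matrix

Let $\langle\cdot\rangle$ denote the average over $i=1,\dots,N$. For $v\in\mathbb R^M$, put $T_i(v)=\sum_\mu v_\mu\xi_{\mu i}$, and let $|v|$ be the Euclidean norm. There is an absolute $c_0\in(0,1)$ such that, w.h.p., for all $\mu$, $i$ and $v$,

$$|\xi_{\mu i}|\le3\sqrt{\log N},\qquad\langle\xi_{\mu i}^2\rangle\le1+o(1),\qquad\sum_\mu\xi_{\mu i}^8\le106M, \tag{A1}$$

$$\langle T_i(v)^2\rangle\le9|v|^2,\qquad\langle|T_i(v)|\rangle\ge c_0|v|. \tag{A2}$$

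The bounds (A1) follow from union bounds, using a fourth-moment estimate for the last sum. The first part of (A2) is the standard operator norm bound [15].

For the second part, fix a unit vector $v$. The $T_i(v)$ are independent standard Gaussians, so the volume of an $\ell^1$ ball gives

$$\mathbb P(\langle|T_i(v)|\rangle\le4c_0)\le\frac{(8c_0N)^N}{N!\,(2\pi)^{N/2}}\le(9c_0)^N.$$

A $c_0$-net of the unit sphere has at most $(3/c_0)^{0.84N}$ points, so the union bound succeeds for small $c_0$. Passing from the net to the sphere costs at most $3c_0$, by the first part of (A2).

### A.2. Proof of Proposition A

We argue deterministically on (A1) and (A2). Put

$$\gamma=\frac\varepsilon{12},\qquad b=\frac{2(1+\varepsilon)\log(1/\kappa)}\kappa,\qquad\delta=\frac\kappa{4b}.$$

For $y>0$, let $w=1/(e^{y/4}-1)$ and $\psi(y)=w^4$. Then

$$-\psi'=w^4(1+w),\qquad\psi''=w^4(1+w)(1+5w/4),$$

and $\psi(y)\le2e^{-y}$ for $y\ge8$. Define the potential

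$$Q(\tau)=\frac1N\sum_\mu\psi(b\Delta_\mu(\tau)).$$

Let $\sigma$ be $\kappa$-regular. For $\Delta\ge\kappa$ we have $e^{-b\Delta}\le e^{-b\kappa}\kappa^2/\Delta^2$. So (8) gives $Q(\sigma)\le Q_0:=2B\kappa^{3+2\varepsilon}$. Set

$$Q_k=Q_0\big[1+2(1+3\gamma)b^2/N\big]^k .$$

For $k\le\delta N$,

$$Q_k\le Q_0\,\kappa^{-(1+3\gamma)(1+\varepsilon)}\le2B\kappa^{2+\varepsilon/2},\qquad\text{so}\quad b^2Q_k=o_\kappa(1). \tag{A3}$$

**Claim.** *Let $p=(\gamma c_0/30)^2$, and let $\kappa$ be small and $N$ large. If $k\le\delta N$ and $\tau$ is a solution with $Q(\tau)\le Q_k$, then at least $pN$ single flips of $\tau$ give a solution with $Q\le Q_{k+1}$.*

*Proof.* Write $y_\mu=b\Delta_\mu(\tau)$ and $v_\mu=-\psi'(y_\mu)$, and let $w_\mu$ be the corresponding value of $w$. Since $\psi(y_\mu)\le N$, we have $y_\mu\ge N^{-1/4}$. A flip changes $y_\mu$ by $O(\sqrt{\log N/N})$, so it always gives a solution. Since $|(\log\psi'')'|\le\frac32(1+w)$, it changes $\psi''$ only by a factor $1+o(1)$.

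By Taylor's formula, flipping coordinate $i$ increases $NQ$ by at most $X_i+Y_i$, where

$$X_i=\frac{2b}{\sqrt N}\,\tau_iT_i(v),\qquad Y_i=(1+o(1))\frac{2b^2}N\sum_\mu\psi''(y_\mu)\,\xi_{\mu i}^2\ge0.$$

Put $u=2b|v|/\sqrt N$ and $m=2b^2Q_k$. By (A2), $\langle X^2\rangle\le9u^2$ and $\langle|X|\rangle\ge c_0u$. Moreover,

$$\langle X\rangle=\frac2N\sum_\mu v_\mu y_\mu\ge0,$$

so $\langle X_+\rangle\ge c_0u/2$.

We next bound the two means from above. Since $yw\le4$,

$$-y\psi'(y)\le(y+4)\psi(y)\le(b+4)\psi(y)+3be^{-b},$$

where the last step treats $y\le b$ and $y>b$ separately. Hence $\langle X\rangle\le o_\kappa(1)\,m$.

If $w\le\gamma/3$, then $\psi''\le(1+\gamma)\psi$. Otherwise $\psi''\le13\gamma^{-2}w^2|\psi'|$. The Cauchy–Schwarz inequality gives $\sum_\mu v_\mu w_\mu^2\le|v|\sqrt{NQ_k}$. Therefore

$$\langle Y\rangle\le(1+o(1))\big[(1+\gamma)m+13\gamma^{-2}b\sqrt{Q_k}\,u\big].$$

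A flip is acceptable if $R_i:=X_i+Y_i-(1+3\gamma)m\le0$. The preceding bounds and (A3) yield

$$\langle R\rangle\le-\gamma m+o_\kappa(1)\,u,$$

$$\langle R_+\rangle\ge\max\{0,\tfrac12c_0u-2m\}\ge\tfrac\gamma4\big(\tfrac12c_0u-2m\big).$$

For small $\kappa$, it follows that

$$\langle R_-\rangle=\langle R_+\rangle-\langle R\rangle\ge\gamma c_0(u+m)/10 .$$

Let $q$ be the fraction of coordinates with $R_i<0$. Since $R_-\le|X|+2m$, the Cauchy–Schwarz inequality gives $\langle R_-\rangle\le\sqrt q\,(3u+2m)$. Comparing the two bounds gives $q\ge p$. ∎

Start from $\sigma$ and apply the claim $k=\lfloor\delta N\rfloor$ times, never flipping a coordinate twice. For small $\kappa$ we have $\delta\le p/2$, so each step offers at least $pN/2$ choices. Each endpoint arises from at most $k!$ sequences. The cluster of $\sigma$ therefore has at least $(pN/2k)^k$ elements, and its entropy is at least $\delta\log(p/2\delta)-o(1)$.

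For small $\kappa$ we also have $p/(2\delta)>\kappa^{-2}$. For large $N$ the entropy thus exceeds

$$2\delta\log(1/\kappa)=\frac{\kappa^2}{4(1+\varepsilon)}. \qquad ∎$$

## Appendix B. Connection of regular solutions for small $\alpha$

We prove Proposition B with $A_0=2\cdot10^4B$. First we connect most regular solutions to solutions of margin $1$. Then we connect the latter to each other. Throughout, $\alpha$ is small and (A1), (A2) hold.

### B.1. Generic weights

For a weight $\sigma$, let $\zeta_i=\sigma_i(\xi_{\mu i})_{\mu\le M}\in\mathbb R^M$. Consider all sets of the form

$$\Big\{\zeta\in\mathbb R^M:\sum_\mu(a_\mu\zeta_\mu+b_\mu\zeta_\mu^2)\le t\Big\}.$$

Call $\sigma$ *generic* if, for every such set, the fraction of the $\zeta_i$ that it contains differs from its Gaussian measure by at most $\alpha^{1/4}$.

For fixed $\sigma$, the $\zeta_i$ are independent standard Gaussian vectors. The class of sets has VC dimension at most $2M+1$. For a class of VC dimension $V$, the expected maximal discrepancy of $N$ samples is at most $C\sqrt{V/N}$ [15], which here is $O(\sqrt\alpha)$. By the bounded differences inequality, $\sigma$ fails to be generic with probability at most

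$$\exp[-2N(\alpha^{1/4}-C\sqrt\alpha)^2]\le e^{-\sqrt\alpha N}.$$

By Markov's inequality, w.h.p. at most $2^Ne^{-\sqrt\alpha N/2}$ weights are not generic.

### B.2. Ascent to margin one

Let $\sigma$ be generic and $\kappa$-regular. We flip distinct coordinates while raising a barrier. After $k$ flips, with current weight $\tau$, put

$$z_\mu=\Delta_\mu(\tau)-\frac k{N\sqrt\alpha},\qquad\psi(z)=z^{-2}+\kappa^2z^{-4},\qquad Q=\frac1N\sum_\mu\psi(z_\mu).$$

Initially $Q\le2B\alpha/\kappa=10^{-4}L$. We show that, for $k<\sqrt\alpha N$, one more step can be taken that keeps all $z_\mu$ positive and does not increase $Q$.

Let $v_\mu=-\psi'(z_\mu)$ and $a_\mu=\psi''(z_\mu)$. Then $a_\mu\le5v_\mu/z_\mu$. The bound on $Q$ gives $\min_\mu z_\mu\ge c_\alpha N^{-1/4}$ for some $c_\alpha>0$. Consequently

$$\sum_\mu a_\mu\le5|v|\sqrt{NQ}\le\frac{|v|\sqrt{NL}}{20},\qquad\max_\mu a_\mu=O(N^{1/4})\,|v|. \tag{B1}$$

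We look for an unflipped coordinate $i$ such that

$$v\cdot\zeta_i\le-\tfrac12\sqrt L\,|v|,\qquad\sum_\mu a_\mu\zeta_{\mu i}^2\le2\sum_\mu a_\mu+3L\max_\mu a_\mu. \tag{B2}$$

The first condition has Gaussian measure $\bar\Phi(\sqrt L/2)\ge\alpha^{1/7}$. For the second, the Laurent–Massart inequality [24] states that, for $a_\mu\ge0$,

$$\mathbb P\Big(\sum_\mu a_\mu\zeta_\mu^2\ge\|a\|_1+2\|a\|_2\sqrt L+2\|a\|_\infty L\Big)\le e^{-L}.$$

Since $2\|a\|_2\sqrt L\le\|a\|_1+L\|a\|_\infty$, the second condition fails on a set of measure at most $\alpha$. By genericity, the fraction of coordinates satisfying (B2) is at least $\alpha^{1/7}-\alpha-2\alpha^{1/4}>\sqrt\alpha$. One of them is therefore still unflipped.

Flipping it changes $z_\mu$ by $-2\zeta_{\mu i}/\sqrt N-1/(N\sqrt\alpha)$, which is $o(z_\mu)$ uniformly in $\mu$. Use Taylor's formula, the bound $\sum_\mu v_\mu\le\sqrt{\alpha N}\,|v|$, and (B1), (B2). The change of $NQ$ is at most

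$$\frac{2\,v\cdot\zeta_i}{\sqrt N}+\frac{|v|}{\sqrt N}+(1+o(1))\sum_\mu a_\mu\Big(\frac{4\zeta_{\mu i}^2}N+\frac1{\alpha N^2}\Big)\le\frac{|v|}{\sqrt N}\Big(-\sqrt L+1+\tfrac25\sqrt L+o(1)\Big).$$

This is negative for small $\alpha$. After $\lceil\sqrt\alpha N\rceil$ steps we reach a weight of margin $1$, and every weight on the way is a solution.

### B.3. Paths between solutions of margin one

Fix a target $\tau_*$ of margin $1$, and now put $Q(\tau)=N^{-1}\sum_\mu\Delta_\mu(\tau)^{-4}$. Every weight of margin $1$ has $Q\le\alpha$. We show that any solution $\tau\ne\tau_*$ with $Q(\tau)\le2$ is connected to a solution that is closer to $\tau_*$ and again has $Q\le2$.

All stabilities of $\tau$ are at least $(2N)^{-1/4}$. Up to three flips therefore change each of them by a factor $1+o(1)$ and give only solutions. This settles the case in which $\tau$ is within distance three of $\tau_*$. If $Q(\tau)\le1$, we flip any coordinate where $\tau$ and $\tau_*$ differ.

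It remains to treat $1<Q(\tau)\le2$. Put

$$v_\mu=4\Delta_\mu(\tau)^{-5},\qquad u=\frac{2|v|}{\sqrt N},\qquad X_i=\frac{2\tau_iT_i(v)}{\sqrt N}.$$

Thus $X_i$ is the first-order change of $NQ$ when coordinate $i$ is flipped. By convexity of $y^{-4}$,

$$\sum_{i:\,\tau_i\ne\tau_{*i}}X_i=\sum_\mu v_\mu[\Delta_\mu(\tau)-\Delta_\mu(\tau_*)]\le N[Q(\tau_*)-Q(\tau)]\le0 .$$

So there are two coordinates $i,j$ where $\tau$ and $\tau_*$ differ and $X_i+X_j\le0$.

Hölder's inequality gives $u\ge8Q^{5/4}\alpha^{-3/4}$. Hence $\langle X\rangle=8Q\le\alpha^{3/4}u$. By (A2), $\langle X_-\rangle\ge c_0u/3$ and $\langle X^2\rangle\le9u^2$. A fraction at least $(c_0/36)^2$ of the coordinates therefore satisfy $X_k\le-c_0u/4$. Choose such a $k\notin\{i,j\}$.

Flip $i$, $j$ and $k$, and let $e_\mu$ be the total change of $\Delta_\mu$. By Hölder's inequality and (A1), the Taylor remainder of $NQ$ is at most

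$$3\sum_\mu\frac{v_\mu e_\mu^2}{\Delta_\mu}\le3|v|\Big(\sum_\mu\Delta_\mu^{-4}\Big)^{1/4}\Big(\sum_\mu e_\mu^8\Big)^{1/4}\le C\alpha^{1/4}u .$$

For small $\alpha$ this is less than $c_0u/4$. So $Q$ does not increase, while the distance to $\tau_*$ drops by at least one.

Iterating, we connect every solution of margin $1$ to $\tau_*$. With B.1 and B.2, this proves Proposition B. ∎
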